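\documentclass[preprint,12pt,number]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tight}{\mathrm{tight}}
\newcommand{\RP}{\mathsf{P}}
\newcommand{\RC}{\mathsf{C}}

\begin{document}
\begin{frontmatter}
\title{Paths and cycles in set-colored triple systems without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give each triple of an $N$-set $s$ out of $r$ colors, and let
$R_3(H;r,s,t)$ be the smallest $N$ for which some copy of $H$ must have
$t$ colors common to all its edges. Cao and Wang proved that, for fixed
$r\ge s\ge t\ge1$, this number is $\gamma n+o(n)$ for both the linear
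path and the linear cycle with $n$ edges. They also proved that it is
$\tau n+o(n)$ for the tight path and, when $3\mid n$, for the tight
cycle. Their proof uses two fractional packing problems, weak hypergraph
regularity and regular slices. We prove the whole theorem, including its
statements about $\gamma$ and $\tau$, by one elementary argument for both
cases. The main step shows that if $m$ vertices force a long path with
$n$ edges, then $N\gg m$ vertices force cycles with nearly $nN/m$ edges.
The only results we quote are Erd\H{o}s's theorem on complete partite
hypergraphs and the bounded differences inequality.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Haxell et al.~\cite{HLP1,HLP2} found the asymptotic two-color Ramsey
numbers of linear and tight cycles in triple systems, and Omidi and
Shahsiah~\cite{OS} gave exact values for linear paths and cycles.
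We call a triple system a \emph{$3$-graph}, write $e(H)$ for its number
of edges, and abbreviate $\{x,y,z\}$ to $xyz$. On distinct vertices
$v_1,v_2,\ldots$, the \emph{tight path} $P_n^{\tight}$ consists of the
triples $v_iv_{i+1}v_{i+2}$ and the \emph{linear path} $P_n^{\lin}$
consists of the triples $v_{2i-1}v_{2i}v_{2i+1}$, where $1\le i\le n$.
Reading the indices modulo $n$ and modulo $2n$, respectively, gives the
\emph{tight cycle} $C_n^{\tight}$ and the \emph{linear cycle}
$C_n^{\lin}$. Each of these four $3$-graphs has $n$ edges.

Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV} considered
Ramsey problems in which an edge carries several colors. Chen, Ding,
Fan, Hu, Jiang and Wang~\cite{CDFHJW} asked for subgraphs whose edges
have several colors in common, and Cao and Wang~\cite{CW} took up this
question for $3$-graphs. We use their terminology. Let
$r\ge s\ge t\ge1$. In an \emph{$(r,s)$-coloring} of the complete
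$3$-graph $K_N^{(3)}$, every triple has a \emph{label}, which is an
$s$-subset of $[r]=\{1,\ldots,r\}$. For a $t$-subset $T$ of $[r]$, the
triples whose labels contain $T$ form the \emph{support} $H_T$. A
subgraph of a support is called \emph{$t$-common}. The Ramsey number
$R_3(H;r,s,t)$ is the smallest $N$ for which no $(r,s)$-coloring of
$K_N^{(3)}$ avoids a $t$-common copy of $H$. Put
\[
 L=\binom rt,\qquad \kappa=\binom rt\Big/\binom st .
\]
There are $L$ supports, and together they cover every triple
$\binom st$ times.

The main result of Cao and Wang is the following
theorem~\cite[Theorem~2]{CW}. Their other two theorems, on stars and on
a growing number of colors, are independent of it and are not treated
here.

\begin{theorem}\label{thm:main}
For all $r\ge s\ge t\ge1$ there exist $\gamma\in[2,2\kappa]$ and
$\tau\in[1,\kappa]$ such that, as $n\to\infty$,
\[
\begin{aligned}
 R_3(P_n^{\lin};r,s,t)&=\gamma n+o(n),&
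 R_3(C_n^{\lin};r,s,t)&=\gamma n+o(n),\\
 R_3(P_n^{\tight};r,s,t)&=\tau n+o(n),&
 R_3(C_n^{\tight};r,s,t)&=\tau n+o(n)\quad(3\mid n).
\end{aligned}
\]
Moreover, $\gamma=2$ holds exactly when $r=s$.
\end{theorem}

The proof in~\cite{CW} follows the connected matching method of
\L uczak~\cite{Luczak}. It defines $\gamma$ and $\tau$ through two
fractional packing problems, whose values converge by linear programming
duality and sampling. Linear cycles are then embedded with the weak
hypergraph regularity lemma. Tight cycles are embedded with the regular
slice lemma and the cycle embedding lemma of Allen, B\"ottcher, Cooley
and Mycroft~\cite{ABCM}, which rest on strong hypergraph regularity.

We keep the idea of sampling, but apply it to the given coloring and
compare the Ramsey numbers directly. Let $m$ be the Ramsey number of a
long path, and color a much larger complete $3$-graph. Every $m$-set
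contains a $t$-common copy of the path, although different $m$-sets may
use different supports, or unconnected regions of one support. We divide
the supports into well-connected classes whose number is only polynomial
in $m$. One class therefore contains the path in a polynomial fraction of
the samples. By concentration, this class contains almost as many path
edges in an average sample. A greedy procedure converts the average into
disjoint blow-ups, and short paths join the blow-ups into a cycle.
No regularity lemma, reduced hypergraph or linear program is needed.

Blow-ups of sampled subgraphs were used in place of regularity by
Lang~\cite{Lang} and by Lang and Sanhueza-Matamala~\cite{LS1,LS2}, whose
work is the closest in method. Their results on Hamilton cycles assume
that components can be chosen consistently in almost all samples. Here
concentration takes the place of that assumption, and our tiling
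statement (Claim~\ref{cl:boxes}) needs no degree condition. Its proof is
a form of the method of conditional expectations~\cite{ES}. The removal
of sparse cuts in Claim~\ref{cl:classes} is a standard device; see
\cite{CFS,Pok}. For the upper bounds on $\gamma$ and $\tau$ we reproduce
a short argument from the paper of Mubayi and Verstra\"ete~\cite{MV} on
Kalai's conjecture, which they attribute to GPT-6 Astra. From~\cite{CW}
we take the ideas of adjusting the length of a cycle piece by piece and
of changing its parity by a detour through a third part. The coloring
that gives $\gamma>2$ is also theirs, up to its parameters.

\section{The proof of Theorem~\ref*{thm:main}}\label{sec:proof}

We treat the two cases together, with $k=1$ in the linear case and $k=2$
in the tight case. In a $3$-graph with vertex set $V$, a \emph{joint} is
an element of $V^k$. A \emph{step} from a joint $u$ to a joint $u'$ is a
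sequence $uzu'$ of $2k+1$ distinct vertices in which any three
consecutive vertices form an edge. Thus a step is an edge $xzx'$ if
$k=1$, and a tight path $xyzx'y'$ if $k=2$. A \emph{$q$-path} is a
sequence of distinct vertices
\[
 u_0z_1u_1z_2\cdots z_qu_q
\]
in which every $u_{i-1}z_iu_i$ is a step. For $q\ge3$, a
\emph{$q$-cycle} is defined in the same way except that $u_q=u_0$.
These are $P_q^{\lin}$ and $C_q^{\lin}$ if $k=1$, and $P_{3q}^{\tight}$
and $C_{3q}^{\tight}$ if $k=2$. Fix $r,s,t$, and let $\RP(q)$ and
$\RC(q)$ be the Ramsey numbers of the $q$-path and the $q$-cycle. We
shall show that $\RP(q)/q$ and $\RC(q)/q$ have a common limit.

Given disjoint sets $V_1,\ldots,V_m$, a \emph{box of side $b$} is a
product $B_1\times\cdots\times B_m$ with $B_i\subseteq V_i$ and
$|B_i|=b$. We use two classical results.
\begin{enumerate}[label=(\Alph*)]
\item (Erd\H{o}s~\cite{Erdos}.) Fix $m,b$ and $p>0$. If
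$|V_1|=\cdots=|V_m|$ is sufficiently large, then every subset of
$V_1\times\cdots\times V_m$ of density at least $p$ contains a box of
side $b$.
\item (McDiarmid~\cite{McD}.) Let $f$ be a function of $m$ independent
random variables that changes by at most $2$ when one variable is
changed. Then
$\mathbb P(f\ge\mathbb Ef+\lambda)\le\exp(-\lambda^2/(2m))$ for all
$\lambda\ge0$.
\end{enumerate}

We begin with linear bounds on $\RP(q)$. The first claim and its proof
come from~\cite[Section~2]{MV}.

\begin{claim}\label{cl:turan}
If a $3$-graph $H$ on $N\ge3$ vertices contains no $P_n^{\tight}$, then
$e(H)\le\frac{n-1}{3}\binom N2$.
\end{claim}
\begin{claimproof}
Call $(\pi,i)$ \emph{marked} if $\pi=v_1\cdots v_N$ is an ordering of the
vertices, $i\ge3$, and $v_1v_2v_i$ is an edge. Let $\mathcal A_j$ be the
set of marked pairs for which $\{v_1,\ldots,v_i\}$ contains a tight path
with $j$ edges ending in $v_1,v_2,v_i$, in this order. Then
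$\mathcal A_1$ consists of all $6e(H)(N-2)!$ marked pairs.

Given $(\pi,i)\in\mathcal A_j$, form $\pi'$ by placing $v_2,v_i,v_1$ in
positions $1,2,i$. Then $(\pi',i)$ is marked. Let $i'>i$ be least such
that $(\pi',i')$ is marked. If $i'$ exists, the vertex in position $i'$
extends the path, so $(\pi',i')\in\mathcal A_{j+1}$. This map is
injective, and it is undefined at most once for each $\pi'$. Hence
$|\mathcal A_j|\le|\mathcal A_{j+1}|+N!$. Since $\mathcal A_n$ is empty,
$6e(H)(N-2)!\le(n-1)N!$.
\end{claimproof}

If a coloring on $N\ge3$ vertices has no $t$-common $P_n^{\tight}$, then
summing Claim~\ref{cl:turan} over the supports gives
$N-2\le(n-1)\kappa$. Also $P_{2q-1}^{\tight}$ contains $P_q^{\lin}$, and
a $q$-path has $(k+1)q+k$ vertices. In both cases, therefore,
\begin{equation}\label{eq:crude}
 (k+1)q\le\RP(q)\le(k+1)\kappa q+3 .
\end{equation}

We next divide the joints of a $3$-graph into well-connected classes.
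It will matter that the bounds in part~(i) and on the number of classes
are polynomial in $\eta$.

\begin{claim}\label{cl:classes}
Let $0<\eta<1$, and let $H$ be a $3$-graph on $N$ vertices, where $N$ is
sufficiently large in terms of $\eta$. There are at most $1/\eta$
disjoint sets of joints, called \emph{classes}, with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item Call a pair of joints \emph{split} if no class contains both, and
call a step split if its two joints are. At most
$7\sqrt\eta\,N^{2k+1}$ steps are split.
\item Let $u,u'$ be vertex-disjoint joints in one class, and let $S$ be
a set of at most $\eta^3N/10$ vertices. There is a path from $u$ to $u'$
with at most $5/\eta^3$ steps whose \emph{inner vertices}, those outside
$u$ and $u'$, avoid $S$.
\end{enumerate}
\end{claim}
\begin{claimproof}
A step $uzu'$ is \emph{reversible} if $u'zu$ is also a step. Define a
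graph $G$ on $V^k$ by joining $u$ and $u'$ when $uzu'$ is a reversible
step for at least $\eta N$ vertices $z$. Start with $V^k$ as a single
part. Whenever a part can be divided into sets $A,B$ with fewer than
$\eta|A||B|$ edges of $G$ between them, divide it. The classes are the
final parts of size at least $\eta N^k$.

Each pair of joints is separated at most once, so at most
$\eta N^{2k}/2$ edges of $G$ join different parts. At most
$\eta N^{2k}/2$ edges lie inside the parts that are not classes. Each of
these edges carries at most $2N$ steps, and a nonadjacent ordered pair
carries fewer than $\eta N$ reversible steps. Hence
\begin{equation}\label{eq:reversible}
 \text{at most $3\eta N^{2k+1}$ reversible steps are split.}
\end{equation}
For $k=1$ all steps are reversible, and (i) follows.

Let $k=2$. A sequence $xyzx'y'$ of distinct vertices is a reversible step
precisely when $xyz$, $x'yz$, $xy'z$ and $x'y'z$ are all edges. If
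$xyzx'y'$ is any split step, then $(x,y),(x',y)$ is a split pair or
$(x',y),(x',y')$ is a split pair. We count the steps of the first kind.
For distinct $x,x',z$, let $Y=Y(x,x',z)$ be the set of all $y$ such that
$xyz$ and $x'yz$ are edges and $(x,y),(x',y)$ is split. For any
$y,y_1,y_2\in Y$, some two consecutive terms of
\[
 (x,y),\quad(x',y_1),\quad(x,y_2),\quad(x',y)
\]
form a split pair. Averaging over $y,y_1,y_2$, we see that
$(x,y_1),(x',y_2)$ is split for at least $|Y|^2/3$ pairs
$(y_1,y_2)\in Y^2$. Each of these with $y_1\ne y_2$ gives a reversible
split step $xy_1zx'y_2$. Summing over $x,x',z$ and using
\eqref{eq:reversible}, we get
\[
 \sum|Y|^2\le9\eta N^5+3\sum|Y|\le10\eta N^5 .
\]
By Cauchy--Schwarz, $\sum|Y|\le\sqrt{10\eta}\,N^4$, so there are at most
$\sqrt{10\eta}\,N^5$ steps of the first kind. Exchanging the roles of the
two coordinates gives the same bound for the second kind. This proves
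(i), since $2\sqrt{10}<7$.

For (ii), let $U$ be the class of $u$ and $u'$. Since $U$ could not be
divided, $u'$ has at least $\eta(|U|-1)\ge\eta^2N^k/2$ neighbors in $U$.
Begin a list of the joints of $U$ with these neighbors. While the set $A$
of listed joints is not all of $U$, some joint of $U\setminus A$ has at
least $\eta|A|\ge\eta^3N^k/2$ neighbors in $A$. List it next.

Now walk in $G$ from $u$. As long as the current joint is not adjacent to
$u'$, move to its earliest listed neighbor that is disjoint from $S$,
from $u'$ and from all joints already visited. During the first
$4/\eta^3$ moves these conditions exclude at most
$k(|S|+O_\eta(1))N^{k-1}\le\eta^3N^k/4$ joints. So each move is possible
and goes back at least $\eta^3N^k/4$ places in the list. The list has at
most $N^k$ terms, so we reach a neighbor of $u'$ in fewer than
$4/\eta^3$ moves. Finish by moving to $u'$. Each edge of the walk has at
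least $\eta N$ possible middle vertices. Choose them distinct, outside
$S$ and outside the joints of the walk.
\end{claimproof}

The next claim covers a weighted product by disjoint boxes, losing little
compared with the average weight.

\begin{claim}\label{cl:boxes}
Fix positive integers $m,b,h$, and let $V_1,\ldots,V_m$ be disjoint sets
of the same sufficiently large size $M$. Suppose that each
$X\in V_1\times\cdots\times V_m$ has one of $h$ \emph{patterns}, and a
weight $f(X)\in[0,m]$ determined by its pattern. Let $\mu$ be the mean of
$f$. Then there are vertex-disjoint boxes $B$ of side $b$, on each of
which the pattern is constant, such that
\[
 b\sum_Bf(B)\ge(\mu-1)M ,
\]
where $f(B)$ is the value of $f$ on $B$.
\end{claim}
\begin{claimproof}
Let $d(x)$ be the mean of $f$ over the tuples containing the vertex $x$.
For $X=(x_1,\ldots,x_m)$ put
\[
 g(X)=f(X)+(m-1)\mu-\sum_{i=1}^md(x_i).
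\]
The function $g$ has mean zero and is at most $m^2$. Thus $g\ge-1/3$ on a
set of density at least $1/(3m^2+1)$. Applying (A) to the most frequent
pattern in this set, we find a box $B$ of side $b$ on which the pattern
is constant and $g\ge-1/3$. Let $D\le m^2b$ be the sum of $d(x)$ over the
$mb$ vertices of $B$. Summing $g$ over $b$ disjoint tuples in $B$ gives
\[
 (m-1)b\mu-D\ge-bf(B)-b/3 .
\]

Delete the vertices of $B$, and let $\mu'$ be the mean of $f$ on the
remaining product. The deleted tuples have total weight at most
$M^{m-1}D$, so $(M-b)^m\mu'\ge M^{m-1}(M\mu-D)$. Since
$(M/(M-b))^{m-1}\ge1+(m-1)b/M$ and $\mu'\ge0$, it follows that
\begin{align*}
 (M-b)\mu'&\ge\Bigl(1+\frac{(m-1)b}{M}\Bigr)(M\mu-D)\\
 &\ge M\mu+(m-1)b\mu-D-\frac{m^3b^2}{M}
 \ \ge\ M\mu-bf(B)-\frac b2 .
\end{align*}
All of this holds whenever $M\ge M_0$, for some $M_0=M_0(m,b,h)>b$.
Repeat the argument on the remaining product until the sets have size
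less than $M_0$. Adding the inequalities yields
$M\mu\le b\sum_Bf(B)+M/2+mM_0$, which proves the claim for $M\ge2mM_0$.
\end{claimproof}

The boxes will supply blow-ups of single steps. A \emph{brick of order
$b$} in a $3$-graph consists of a vertex set $Z$ of size $2b$ and vertex
sets $A_1,\ldots,A_k,A_1',\ldots,A_k'$ of size $b$, all disjoint, such
that $uzu'$ is a step for all
\[
 u\in A:=A_1\times\cdots\times A_k,\qquad z\in Z,\qquad
 u'\in A':=A_1'\times\cdots\times A_k' .
\]
The \emph{joints of the brick} are the elements of $A\cup A'$.

\begin{claim}\label{cl:brick}
For all $u\in A$, $u'\in A'$ and $1\le j\le2b-1$, a brick of order $b$
contains a $j$-path from $u$ to $u'$.
\end{claim}
\begin{claimproof}
If $k=2$, every triple across $A_1,A_2,Z$ or across $A_1',A_2',Z$ is an
edge. So there are also steps from $A$ to $A$ and from $A'$ to $A'$
through every vertex of $Z$. Take the first $\lceil(j+1)/2\rceil\le b$
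joints of the path from $A$ and the others from $A'$.

If $k=1$ and $j$ is odd, let the joints alternate between $A$ and $A'$.
If $j$ is even, take such a path with $j-1$ steps. It leaves unused
vertices $w\in A$ and $w'\in A'$. Replace one of its steps $xzx'$, where
$x\in A$ and $x'\in A'$, by the two steps $xw'z$ and $zwx'$.
\end{claimproof}

We can now pass from a path on $m$ vertices to cycles on many more
vertices.

\begin{claim}\label{cl:transfer}
Let $\varepsilon>0$, let $q$ be sufficiently large in terms of
$\varepsilon$ and $L$, and put $m=\RP(q)$. For all sufficiently large
$N$, every $(r,s)$-coloring of $K_N^{(3)}$ contains a $t$-common
$\ell$-cycle for each integer $\ell$ with
\[
 \varepsilon N\le\ell\le(q/m-\varepsilon)N .
\]
\end{claim}
\begin{claimproof}
We may assume that $q/m\ge2\varepsilon$. Since $m\ge q$, the integer $m$
is large too. Put $\eta=m^{-12}$ and $a=5/\eta^3$, and fix an integer $b$
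with
\begin{equation}\label{eq:b}
 \frac{6a+1}{2b}\le\min\Bigl\{\frac{\varepsilon}{2},\frac{\eta^3}{10}\Bigr\}.
\end{equation}
Let $N$ be large in terms of all these constants, and apply
Claim~\ref{cl:classes} to each support.

We first select one class. Take disjoint vertex sets $V_1,\ldots,V_m$ of
size $M=\lfloor N/m\rfloor$, and choose
$X\in V_1\times\cdots\times V_m$ uniformly at random. Any $2k+1$ given
vertices all occur in $X$ with probability at most $(2m/N)^{2k+1}$. The
expected number of split steps inside $X$, summed over the supports, is
therefore at most $7L\sqrt\eta\,(2m)^5=224L/m\le1/2$. By the choice of
$m$, the vertices of $X$ contain a $q$-path in some support. If none of
its steps is split, all its joints lie in one class. There are at most
$Lm^{12}$ classes altogether. So we can fix a support $H$ and a class $U$
of $H$ such that, with probability at least $1/(2Lm^{12})$, the sample
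$X$ contains a $q$-path of $H$ with all its joints in $U$.

Arrange $(k+1)q+k$ of the entries of $X$ in a sequence
$u_0z_1u_1\cdots z_qu_q$. Call $i\in[q]$ \emph{good} if $u_{i-1}z_iu_i$
is a step of $H$ with both joints in $U$. Let $f(X)\le q$ be the largest
number of good indices in any such arrangement, and put
$\mu=\mathbb Ef$. Each entry affects at most two indices, so changing one
coordinate of $X$ changes $f$ by at most $2$. By (B),
\[
 \frac1{2Lm^{12}}\le\mathbb P(f=q)\le
 \exp\Bigl(-\frac{(q-\mu)^2}{2m}\Bigr).
\]
Hence $q-\mu\le\sqrt{2m\log(2Lm^{12})}$, and so
$\mu-1\ge q-\varepsilon m/3$.

For each $X$ fix an optimal arrangement. Let the pattern of $X$ record
which coordinate occupies each place in this arrangement, and which
indices are good. There are at most $m!\,2^m$ patterns. Apply
Claim~\ref{cl:boxes} with side $2b$, and cut each factor of each
resulting box $B$ into two halves. For every good index $i$ of the
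pattern of $B$, take the second halves of the factors corresponding to
$u_{i-1}$, the whole factor corresponding to $z_i$, and the first halves
of the factors corresponding to $u_i$. These sets form a brick of order
$b$ in $H$ whose joints lie in $U$. We obtain $J=\sum_Bf(B)$
vertex-disjoint bricks, where
\begin{equation}\label{eq:J}
 (q/m-\varepsilon/2)N\le(\mu-1)M\le2bJ\le N .
\end{equation}

To join the bricks, fix one step in each. Say that the step in the $i$th
brick goes from $v_i\in A$ to $v_i'\in A'$, and put $v_{J+1}=v_1$. For
$i=1,\ldots,J$ in turn, connect $v_i'$ to $v_{i+1}$ by
Claim~\ref{cl:classes}(ii). As $S$ take the vertices of all the fixed
steps and of the earlier connecting paths. A connecting path has at most
$a$ steps and at most $3a$ inner vertices. Thus
$|S|\le(3a+5)J\le\eta^3N/10$ by \eqref{eq:b} and \eqref{eq:J}, as
required. The result is a cycle in $H$ with at most
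$(a+1)J\le\varepsilon N$ steps.

It remains to lengthen this cycle. Suppose that $c_i$ inner vertices of
connecting paths lie in the $i$th brick, so that $\sum_ic_i\le3aJ$. If
$c_i<b$, this brick contains a brick of order $b-c_i$ that includes the
fixed step and avoids those vertices. By Claim~\ref{cl:brick}, we may
replace the $i$th fixed step by a path with any number of steps from $1$
to $\max\{1,2(b-c_i)-1\}$. These choices can be made independently. So
$H$ contains an $\ell$-cycle for every integer $\ell\ge\varepsilon N$ up
to
\[
 \sum_{i=1}^J(2b-2c_i-1)\ge2bJ-(6a+1)J\ge(q/m-\varepsilon)N ,
\]
again by \eqref{eq:b} and \eqref{eq:J}.
\end{claimproof}

Put $\alpha=\liminf_{q\to\infty}\RP(q)/q$. By \eqref{eq:crude},
$k+1\le\alpha\le(k+1)\kappa$. Given $\beta>\alpha$, choose
$\varepsilon>0$ with $\varepsilon<1/\beta<1/\alpha-2\varepsilon$. Then fix
$q$, large enough for Claim~\ref{cl:transfer}, with
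$q/\RP(q)\ge1/\alpha-\varepsilon$. For all large $\ell$ the claim applies
with $N=\lceil\beta\ell\rceil$ and gives
$\RC(\ell)\le\lceil\beta\ell\rceil$. Thus
$\limsup_{\ell\to\infty}\RC(\ell)/\ell\le\alpha$. On the other hand, a
$(q+1)$-cycle contains a $q$-path, so $\RP(q)\le\RC(q+1)$. It follows
that
\[
 \lim_{q\to\infty}\frac{\RP(q)}q=\lim_{q\to\infty}\frac{\RC(q)}q=\alpha .
\]
For $k=1$ this gives both linear formulas, with
$\gamma=\alpha\in[2,2\kappa]$. For $k=2$ it gives both tight formulas when
$3\mid n$, with $\tau=\alpha/3\in[1,\kappa]$. The Ramsey number of
$P_n^{\tight}$ is nondecreasing in $n$, so its formula holds for all $n$.

Finally, if $r=s$ then $\kappa=1$ and hence $\gamma=2$. For $r>s$ we
follow the construction in~\cite{CW}. Take disjoint sets
$W_1,\ldots,W_{s+1}$ with $|W_i|=5^{i-1}w$. Their union has $\sigma w$
vertices, where $\sigma=(5^{s+1}-1)/4$. Label a triple by
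$[s+1]\setminus\{i\}$, where $i$ is least such that the triple meets
$W_i$. Consider a linear path whose edges have a color $i$ in common.
Each of its edges that meets $W_i$ also meets some $W_j$ with $j<i$. A
vertex lies in at most two edges of the path, so the path covers at most
$4\sum_{j<i}|W_j|=|W_i|-w$ vertices of $W_i$. It therefore has at most
$(\sigma-1)w$ vertices. For $w=\lfloor2n/(\sigma-1)\rfloor$ this is less
than $2n+1$, so $R_3(P_n^{\lin};r,s,t)>\sigma w$. Hence
$\gamma\ge2\sigma/(\sigma-1)>2$, which completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
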